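\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\aug}{\mathsf{aug}}
\newcommand{\Rnd}{\mathsf{Rnd}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Random-Order Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

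\begin{document}
\maketitle

\begin{abstract}
In a random-order covering problem, an adversary fixes $n$ constraints over $m$ resources, and these are revealed in uniformly random order. A competitive ratio of $O(\log mn)$ is known for set cover, unweighted set multicover, covering integer programs without box constraints, and non-metric facility location. Can box constraints be allowed, as Gupta, Kehne and Levin asked in 2021? And is $\log mn$ the right answer in the first place?

\medskip
We give a polynomial-time $O(\log k\ell)$-competitive algorithm for arbitrary covering integer programs with box constraints, and for non-metric facility location, where $k\le m$ and $\ell\le n$ are the row and column sparsities. A tuned version is optimal whenever $\ell\le k^{O(1)}$. For set cover we determine the optimal ratio, up to a constant factor, for every $k$ and $\ell$. In particular, exponential time allows a ratio of $O(\sqrt{\log m\log n})$ when $n\ge m$. Our lower-bound construction also gives an unconditional $\Omega(\log m\log n)$ bound for randomized algorithms in adversarial order.
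\end{abstract}

\section{Introduction}

In online \emph{set cover}, there are $m$ sets with known costs, and $n$ elements arrive one at a time. Each element reveals the sets that contain it, and the algorithm must then own one of these sets. Purchases are irrevocable, and the total cost is compared with the cost $\OPT$ of the cheapest cover. For adversarial arrivals the ratio $O(\log m\log n)$ is achievable~\cite{AAABN09,BN09}. How much is gained if the elements are still chosen by an adversary, but arrive in random order?

Gupta, Kehne and Levin~\cite{GKL21} showed that the ratio drops to $O(\log mn)$. Their \textsc{LearnOrCover} algorithm extends to covering integer programs (CIPs) without box constraints, to unweighted set multicover, and to non-metric facility location~\cite{GKL21,GKL24}. Gupta, Molinaro and Russo~\cite{GMR25} then derived all four results from regret bounds for online convex optimization.

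This work left two questions. The first concerns \emph{box constraints}, which limit how many copies of a resource may be bought. It was raised in~\cite{GKL21}, and it is the main open problem of~\cite{GMR25}, where even unweighted multiset multicover is unresolved. The second is the true value of the ratio. The bound $O(\log mn)$ was known to be tight when $m$ and $n$ are polynomially related, but not otherwise, and it does not improve for sparse instances.

\subsection{Our Results}

Let $k\ge2$ bound the number of resources relevant to any request, and let $\ell\ge2$ bound the number of requests to which any resource is relevant. For set cover these are the maximum element frequency and the maximum set size. For a CIP they are the row and column sparsities. For facility location, a facility is relevant to a client if their distance is finite. One can always take $k=m$ and $\ell=n$. We write $\log$ for the logarithm to base $2$.

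\begin{theorem}\label{thm:poly}
There is a randomized polynomial-time $O(\log k\ell)$-competitive algorithm for each of the following random-order problems:
\begin{enumerate}[nosep,label=(\roman*)]
\item weighted set cover,
\item covering integer programs with box constraints, including weighted multiset multicover, and
\item non-metric facility location.
\end{enumerate}
It needs no knowledge of $k$, $\ell$, $n$ or $\OPT$. If $k$ and $\ell$ are given, the ratio improves to
\begin{equation}\label{eq:tuned}
O\left(\min\left\{\ell,\ \frac{\log k\ell}{\log(2+\log k/\log\ell)}\right\}\right).
\end{equation}
For $\ell\le k^{O(1)}$, the bound \eqref{eq:tuned} is optimal even among algorithms with unbounded running time.
\end{theorem}

For set cover we also settle the remaining range. Let $\rho(k,\ell)$ be the best competitive ratio of a randomized algorithm, with unbounded running time, on weighted random-order instances with given parameters $k$ and $\ell$.

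\begin{theorem}\label{thm:tight}
For all $k,\ell\ge2$,
\[
\rho(k,\ell)=
\begin{cases}
\Theta\left(\min\left\{\ell,\ \dfrac{\log k}{\log(2+\log k/\log\ell)}\right\}\right)&\text{if }\ell\le k,\\[3ex]
\Theta\left(\min\left\{k,\ \sqrt{\log\ell\cdot\log(2+k^2/\log\ell)}\right\}\right)&\text{if }\ell\ge k.
\end{cases}
\]
The lower bounds hold for unit costs.
\end{theorem}

The next statement translates these bounds to the usual parameters. Its last part is a by-product of the lower-bound construction.

\begin{corollary}\label{cor:mn}
There is a constant $C$ such that the optimal ratio of randomized algorithms for online set cover, with at most $m$ sets and $n$ elements and $n\ge C$, is
\begin{enumerate}[nosep,label=(\alph*)]
\item $\Theta\big(\min\{n,\ \log m/\log(2+\log m/\log n)\}\big)$ in random order, if $n\le m$;
\item $\Theta(\sqrt{\log m\log n})$ in random order, if $C(\log\log n)^2\le\log m\le\log n$;
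\item $\Theta(\log m\log n)$ in adversarial order, if $C(\log\log n)^2\le\log m\le\sqrt n$.
\end{enumerate}
\end{corollary}

\subsection{Our Techniques}

Consider unweighted set cover. The classical fractional algorithm~\cite{BN09} raises the weights of sets multiplicatively, and pays $O(\log k)\cdot\OPT$. Rounding its solution multiplies this by $\log\ell$. Our change is to let the weights \emph{decay}, by a constant factor in each epoch, where an epoch is a period in which the number of arrivals doubles. In random order, a set is typically first seen only $O(\log\ell)$ epochs before the end. So the cost of relearning forgotten weights \emph{adds} $O(\log\ell)\cdot\OPT$. After each epoch we round the average weight vector once. Because of the decay, each unit of weight is paid for only $O(1)$ times.

Two points need attention.
\begin{enumerate}
\item One rounding misses an element with constant probability, even if the element is fractionally covered. However, each rounding divides this probability by four, while the next epoch is only twice as long. The cost of the missed elements is therefore a geometric sum.
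\item With box constraints, the cost of satisfying a row depends in a complicated way on what has been bought. The method of~\cite{GMR25} has to linearize this cost, and no suitable linearization was known. Our learner never looks at the purchases. It only needs a valid inequality that its own weights do not satisfy with much slack, and knapsack-cover inequalities supply one.
\end{enumerate}

For $\ell\gg k$ we use a second learner, which maintains a distribution over \emph{integral} solutions. Rounding a fractional solution $r$ times costs $O(r\log k)\cdot\OPT$ and leaves each element uncovered with probability $e^{-r}$. It then suffices to buy a solution from the second learner once every $\Theta(r)$ epochs. The total is $O(r\log k+(\log\ell)/r)\cdot\OPT$, and we optimize over $r$.

The matching lower bound starts from a gadget of Levin~\cite{Lev26}, which forces ratio $\Omega(r)$. His way of repeating the gadget multiplies $k$ by $r^{O(1)}$ per repetition. We build a version with $r$ interchangeable solutions. The choice among them stays hidden and can be reused, so a repetition multiplies $k$ by only a constant.

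\medskip\textbf{Paper Organization:} Section~\ref{sec:learner} presents the learner, and Section~\ref{sec:warmup} applies it to set cover. Section~\ref{sec:framework} lists the properties that this analysis uses, and Section~\ref{sec:apps} verifies them for CIPs and facility location. Section~\ref{sec:exp} gives the algorithm for $\ell\ge k$, and Section~\ref{sec:lower} gives the lower bounds.

\subsection{Related Work}

Grandoni et al.~\cite{GGLMSS13} studied set cover with arrivals from a known distribution. In random order, lower bounds of $\Omega(\log n)$ for $m\approx n$ and $\Omega(\log m/\log\log m)$ for $m\gg n$ appear in~\cite{GKL21}. For $n\gg m$, Doron-Arad and Naor~\cite{DN26} proved $\Omega(\sqrt m)$ with $n=\exp(O(m^{3/2}))$, and $\Omega(m^{1/3})$ when no two elements lie in the same sets. Like the first of their two bounds, ours use copies of elements to control the order. Koutsoutis et al.~\cite{KLLY26} gave random-order algorithms for node-weighted Steiner problems. Hebbar et al.~\cite{HKLNP26} treat online covering with a sample. Their use of boosted rounding to offset a small sample is the closest precedent for the trade-off in Section~\ref{sec:exp}.

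In adversarial order, Gupta and Nagarajan~\cite{GN14} gave an $O(\log k\log\ell)$-competitive algorithm for CIPs with box constraints. Korman~\cite{Kor04} proved an $\Omega(\log m\log n)$ lower bound for polynomial-time algorithms, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Following~\cite{DN26}, Levin~\cite{Lev26} proved this bound unconditionally up to a factor $\log\log m+\log\log n$. Corollary~\ref{cor:mn}(c) removes that factor in the stated range.

Our multiplicative update is a discrete form of those in~\cite{BN09,GN14}, and limiting a learner's memory is a familiar device for tracking experts~\cite{HW98}. Knapsack-cover inequalities are due to Carr et al.~\cite{CFLP00}. We use the rounding idea of Kolliopoulos and Young~\cite{KY05} and adapt the primal-dual procedure of Carnes and Shmoys~\cite{CS15}. Sampling whole solutions appears, for unit costs, in the exponential-time warm-up of~\cite{GKL21}. To handle weights we nest exponential weights across scales, in the spirit of~\cite{CGGG17}.

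\section{Online Learning with Forgetting}\label{sec:learner}

Resource $i\in[m]$ has cost $c_i>0$. Each request $e$ has a nonempty set $N(e)\subseteq[m]$ of relevant resources, with $|N(e)|\le k$, and each resource lies in $N(e)$ for at most $\ell$ requests. The requests arrive in a uniformly random order $e^1,\dots,e^n$. We use the following symmetry repeatedly.

\begin{fact}\label{fact:exch}
If $X$ is determined by $e^1,\dots,e^{s-1}$ and by coins independent of the order, then the pair $(X,e^t)$ has the same distribution for all $t\in\{s,\dots,n\}$.
\end{fact}

\begin{definition}[Cut]
A \emph{cut} for a request $e$ at a point $p\in\R_+^m$ is a pair $(g,\kappa)$ such that $\kappa\ge0$, the vector $g$ is supported on $N(e)$, $0\le g\le c$, and $\ip{g,p}\le2\kappa$.
\end{definition}

The learner has a parameter $\lambda\ge2$ and starts from $p^1=0$. At time $t$ it receives a cut $(g^t,\kappa_t)$ for $e^t$ at $p^t$. It sets $\hat p^t_i=p^t_i$ for $i\notin N(e^t)$, and
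\begin{equation}\label{eq:update}
\hat p^t_i=p^t_i+\frac{\lambda-1}{c_i}\Big(g^t_ip^t_i+\frac{\kappa_t}{|N(e^t)|}\Big)\quad\text{for }i\in N(e^t),
\qquad\qquad p^{t+1}=\frac{\hat p^t}{1+\lambda/t}.
\end{equation}
Define
\[
\Gamma_\lambda:=\frac{\ln(5\lambda k)+\lambda(2+\ln\ell)}{\ln\lambda}\ \ge1 .
\]

\begin{theorem}[Learning with Forgetting]\label{thm:learner}
Suppose that $x^*\in\R_+^m$ and numbers $s^*_e\ge0$ are fixed in advance, and that every cut satisfies $\kappa_t\le\ip{g^t,x^*}+s^*_{e^t}$. Then
\[
\text{(a)}\quad\sum_{t=1}^n\frac{\ip{c,p^{t+1}}}{t}\le3\sum_{t=1}^n\kappa_t,
\qquad\qquad
\text{(b)}\quad\E\sum_{t=1}^n\kappa_t\le2\,\Gamma_\lambda\ip{c,x^*}+2\sum_es^*_e .
\]
\end{theorem}

\begin{proof}
The increase at time $t$ has cost $(\lambda-1)(\ip{g^t,p^t}+\kappa_t)\le3\lambda\kappa_t$. The decay removes the vector $(\lambda/t)p^{t+1}$. We cannot remove more than we add, which gives (a).

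For (b), consider the potential
\[
\Phi(p):=\sum_{i:\,x^*_i>0}c_ix^*_i\,\phi_i(p),\qquad\phi_i(p):=\ln\min\Big\{\frac{p_i}{x^*_i}+\frac1k,\ 5\lambda\Big\}.
\]
Its values lie in an interval of length $\ip{c,x^*}\ln(5\lambda k)$.

(\emph{Increase}): Fix $t$ and drop it from the notation. No $\phi_i$ decreases when $p$ becomes $\hat p$. Let $G$ be the set of $i\in N(e)$ with $x_i^*>0$ and $p_i\le4x^*_i$. For $i\in G$ put $\gamma_i=\min\{g_i,\kappa/x^*_i\}\le c_i$. Then $g_ip_i+\kappa/|N(e)|\ge\gamma_i(p_i+x^*_i/k)$, so
\[
\frac{\hat p_i+x^*_i/k}{p_i+x^*_i/k}\ \ge\ 1+(\lambda-1)\frac{\gamma_i}{c_i}\ \ge\ \lambda^{\gamma_i/c_i}.
\]
Since $(p_i/x^*_i+1/k)\lambda\le5\lambda$, the term $\phi_i$ grows by at least $(\gamma_i/c_i)\ln\lambda$. Moreover,
\[
\sum_{i\in G}g_ix^*_i\ge\ip{g,x^*}-\tfrac14\ip{g,p}\ge\kappa/2-s^*_e .
\]
Hence $\Phi$ grows by at least $\ln\lambda\cdot\sum_{i\in G}\min\{g_ix^*_i,\kappa\}\ge\ln\lambda\cdot(\kappa/2-s^*_e)$.

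(\emph{Decay}): At time $t$, the decay lowers $\phi_i$ by at most $\ln(1+\lambda/t)\le\lambda/t$. It has no effect unless $i$ is relevant to one of the first $t$ requests, which has probability at most $t\ell/n$. The expected total drop in $\phi_i$ is thus at most $\lambda\sum_{t\le n}\min\{1/t,\ell/n\}\le\lambda(2+\ln\ell)$.

The total increase is at most the range of $\Phi$ plus the total drop, and (b) follows.
\end{proof}

\section{Warm-Up: Random-Order Weighted Set Cover}\label{sec:warmup}

Here $N(e)$ is the family of sets containing the element $e$, and $\beta_e:=\min_{i\in N(e)}c_i$. For a vector of purchases $z\in\Z_+^m$, the \emph{augmentation cost} $\aug(e,z)$ is $0$ if $z$ covers $e$, and $\beta_e$ otherwise. It is nonincreasing in $z$.

\subsection{The \textsc{ForgetAndCover} Algorithm}

For $p\in\R^m_+$, define the random vector $\Rnd(p)$ by $\Rnd(p)_i=\lfloor6p_i+\theta_i\rfloor$, with fresh independent $\theta_i$ uniform in $[0,1)$. Its mean is $6p$. Epoch $j\ge0$ is the time interval $I_j=\{2^j,\dots,2^{j+1}-1\}$, and $\bar p^j:=2^{-j}\sum_{s\in I_j}p^s$.

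Write $p(e)=\sum_{i\in N(e)}p_i$. As the cut for $e$ at $p$ we use $(0,0)$ if $p(e)\ge1$, and $(\beta_e\mathbf 1_{N(e)},\beta_e)$ otherwise.

\begin{algorithm}[ht]
\caption{\textsc{ForgetAndCover}}\label{alg:main}
$p^1\gets0$\;
\ForEach{time $t=1,2,\ldots$}{
  If $t=2^{j+1}$ for an integer $j\ge0$, buy $\Rnd(\bar p^j)$ \tcp*{Sampling}
  Serve $e^t$ by a cheapest augmentation of the current solution \tcp*{Backup}
  Compute the cut $(g^t,\kappa_t)$ for $e^t$ at $p^t$, and obtain $p^{t+1}$ from \eqref{eq:update} \tcp*{Learning}
}
\end{algorithm}

Note that $p^t$ depends only on $e^1,\dots,e^{t-1}$, and not on the coins or the purchases.

\subsection{Analysis of \textsc{ForgetAndCover}}

\begin{theorem}\label{thm:sc}
Algorithm~\ref{alg:main} is $O(\Gamma_\lambda)$-competitive for random-order weighted set cover.
\end{theorem}

We bound the sampling cost and the backup cost by $O(\E\sum_t\kappa_t)$.

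\subsubsection{Forgetting Pays for Sampling}

\begin{lemma}\label{lem:sampling}
The expected sampling cost is at most $36\,\E\sum_t\kappa_t$.
\end{lemma}

\begin{proof}
We have $p^1=0$, and $2^{-j}\le2/s$ for $s\in I_j$. Given the order, the expected cost is therefore at most $12\sum_{s=2}^n\ip{c,p^s}/s$. Now apply Theorem~\ref{thm:learner}(a).
\end{proof}

\subsubsection{Sampling Shrinks the Backup Cost}

Define the \emph{deficit} $D_e(p):=\beta_e\max\{0,1-p(e)\}$. It is convex in $p$, and our cut satisfies
\begin{equation}\label{eq:deficit}
D_e(p)\le3\kappa .
\end{equation}
Also, for all $z\in\Z^m_+$ and $p\in\R^m_+$,
\begin{equation}\label{eq:round}
\E\,\aug(e,z+\Rnd(p))\le\tfrac14\aug(e,z)+6D_e(p).
\end{equation}
Indeed, if $p(e)\ge1/2$, the rounding misses $e$ with probability at most $\exp(-3)<1/4$. Otherwise the left side is at most $\beta_e\le2D_e(p)$.

\begin{lemma}\label{lem:backup}
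The augmentation costs of the requests, at their backup steps, have expected sum at most $120\,\E\sum_t\kappa_t$.
\end{lemma}

\begin{proof}
For $2^j\le n$, let $z^j$ be the sum of the vectors bought in sampling steps up to and including time $2^j$. Put $A_j=\E\,\aug(e^n,z^j)$. During epoch $j$ the current solution is at least $z^j$. By monotonicity and Fact~\ref{fact:exch}, each request of this epoch has expected augmentation cost at most $A_j$. It thus suffices to bound $S:=\sum_j2^jA_j$.

Suppose $2^{j+1}\le n$. Using \eqref{eq:round}, then convexity, and then Fact~\ref{fact:exch} and \eqref{eq:deficit},
\[
A_{j+1}\le\frac{A_j}4+6\,\E D_{e^n}(\bar p^j)
\le\frac{A_j}4+\frac6{2^j}\sum_{s\in I_j}\E D_{e^n}(p^s)
\le\frac{A_j}4+\frac{18}{2^j}\sum_{s\in I_j}\E\kappa_s .
\]
Taking $z=p=0$ in \eqref{eq:round} gives $\aug(e,0)\le8D_e(0)$, so $A_0\le24\,\E\kappa_1$. Multiplying the recurrence by $2^{j+1}$ and summing gives $S\le S/2+60\,\E\sum_t\kappa_t$.
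\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
An optimal cover $x^*$ satisfies $\kappa\le\ip{g,x^*}$ for all our cuts. Combine Lemmas~\ref{lem:sampling} and~\ref{lem:backup} with Theorem~\ref{thm:learner}(b), taking $s^*_e=0$.
\end{proof}

\section{A Framework for Random-Order Covering}\label{sec:framework}

\subsection{General Problem Formulation}

Each request $e$ now comes with a nonincreasing \emph{service cost} $s_e:\Z^m_+\to[0,\infty]$, which depends only on the coordinates in $N(e)$. When $e$ arrives, the algorithm may add to its vector of purchases $z$, and then pays $s_e(z)$. The benchmark is $\OPT=\min_{x\in\Z^m_+}\big(\ip{c,x}+\sum_es_e(x)\big)$, which we assume is finite. The augmentation cost is
\[
\aug(e,z):=\min_{w\in\Z_+^m}\big(\ip{c,w}+s_e(z+w)\big),
\]
and it is nonincreasing in $z$.

\subsection{The Analysis}

\begin{lemma}\label{lem:framework}
Suppose that each request $e$ has a convex function $D_e:\R^m_+\to\R_+$ with the following properties.
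\begin{enumerate}[label=(A\arabic*)]
\item \emph{(Valid Cuts)} Given $p$, we can compute a cut $(g,\kappa)$ for $e$ at $p$ such that $D_e(p)\le3\kappa$, and $\kappa\le\ip{g,x}+s_e(x)$ for all $x\in\Z^m_+$.
\item \emph{(Rounding)} Inequality \eqref{eq:round} holds for all $z\in\Z^m_+$ and $p\in\R^m_+$.
\item \emph{(Backup)} Given $z$, we can compute a way to serve $e$ at cost at most $3\,\aug(e,z)$.
\end{enumerate}
Then Algorithm~\ref{alg:main}, with these cuts and backups, is $O(\Gamma_\lambda)$-competitive. Using the backups alone is $3\ell$-competitive.
\end{lemma}

\begin{proof}
The proofs of Lemmas~\ref{lem:sampling} and~\ref{lem:backup} use only monotonicity of $\aug$, convexity of $D_e$, \eqref{eq:deficit} and \eqref{eq:round}. So the expected cost is at most $(36+3\cdot120)\,\E\sum_t\kappa_t$. Apply Theorem~\ref{thm:learner}(b) with an optimal solution $x^*$ and $s^*_e=s_e(x^*)$. For the last claim, sum $\aug(e,0)\le\sum_{i\in N(e)}c_ix^*_i+s_e(x^*)$ over all $e$.
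\end{proof}

The choice $\lambda=2$ gives $\Gamma_\lambda=O(\log k\ell)$, and the algorithm then uses none of $k$, $\ell$, $n$ and $\OPT$. The choice $\lambda=\lceil2+\log k/\log\ell\rceil$ gives the second term of \eqref{eq:tuned}. To prove the upper bounds of Theorem~\ref{thm:poly}, it remains to verify (A1)--(A3) with polynomial-time procedures.

\section{Applications}\label{sec:apps}

\subsection{Covering Integer Programs with Box Constraints}

The problem is
\[
\min\ \ip{c,x}\qquad\text{s.t.}\qquad Ax\ge b,\quad0\le x\le u,\quad x\in\Z^m,
\]
where $A\ge0$, $b>0$ and $u_i\in\{1,2,\dots\}\cup\{\infty\}$. The rows are the requests. Fix a row $e$, write it as $\sum_ia_ix_i\ge b$, and let $N=N(e)$ be its support. We set $s_e(z)=0$ if $\sum_ia_i\min\{z_i,u_i\}\ge b$, and $s_e(z)=\infty$ otherwise. The solution we actually maintain is $\min\{z,u\}$, which costs no more than $z$.

\subsubsection{Knapsack-Cover Inequalities and the Deficit}

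For $T\subseteq N$ let $b^T=b-\sum_{i\in T}a_iu_i$, and call $T$ \emph{short} if $b^T>0$. By feasibility, $N$ is not short. For short $T$, define $a^T_i=\min\{1,a_i/b^T\}$ for $i\in N\setminus T$, and $a^T_i=0$ for other $i$. Put
\[
K:=\{q\in\R^m_+:\ip{a^T,q}\ge1\text{ for all short }T\},\qquad
D_e(p):=\min\{\ip{c,w}:w\ge0,\ p+w\in K\}.
\]
The function $D_e$ is convex. Every integer $x$ with $s_e(x)=0$ lies in $K$, because $\sum_{i\notin T}a_ix_i\ge b^T$, and truncating the coefficients at $b^T$ preserves this inequality for integer vectors.

To find a cut at $p$, start with $T=T_0:=\{i\in N:p_i\ge u_i\}$, $g=w=0$ and $\kappa=0$. While $T$ is short and $\ip{a^T,p}<2$, do the following.
\begin{enumerate}[nosep]
\item Take the largest $\delta_T$ with $g+\delta_Ta^T\le c$. Add $\delta_Ta^T$ to $g$, and add $\delta_T$ to $\kappa$.
\item Choose $i\in N\setminus T$ with $g_i=c_i$. Set $w_i=\min\{u_i,\lceil b^T/a_i\rceil\}$, and add $i$ to $T$.
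\end{enumerate}
There are at most $|N|$ iterations. Note that $w_i=u_i$ whenever $T$ is still short after $i$ is added.

\begin{lemma}\label{lem:kc}
At termination, $\ip{c,w}\le3\kappa$ and $p+w\in K$.
\end{lemma}

\begin{proof}
We have $\ip{c,w}=\ip{g,w}=\sum_T\delta_T\ip{a^T,w}$. Fix a set $T$ in this sum. Let $i$ be the index chosen in the last iteration, and let $T'\supseteq T$ be the short set at the start of that iteration. The indices in $T'\setminus T$ contribute at most $(b^T-b^{T'})/b^T<1$ to $\ip{a^T,w}$. The index $i$ contributes at most $a^T_i\lceil b^T/a_i\rceil\le2$. This proves the first claim.

Now let $T$ be the final set, and let $q=p+w$. If $T$ is not short, the integer vector equal to $u$ on $T_0$ and to $w$ elsewhere satisfies the row. It is at most $q$, so $q\in K$.

Otherwise $\ip{a^T,p}\ge2$, and we have $q\ge u$ on $T$ and $p<u$ on $N\setminus T$. For each short $U$ we must show
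\begin{equation}\label{eq:kcU}
\sum_{i\in N\setminus U}\min\{a_i,b^U\}\,q_i\ge b^U .
\end{equation}
This is clear if some $i\in T\setminus U$ has $a_i\ge b^U$. If there is no such $i$, the indices of $T\setminus U$ contribute at least $b^U-b^W$, where $W=T\cup U$. We are done unless $W$ is short, and in that case
\[
\ip{a^W,p}\ge\ip{a^T,p}-\sum_{i\in W\setminus T}\frac{a_iu_i}{b^T}\ge2-1 .
\]
Since $b^W\le b^U$, the indices outside $W$ then contribute at least $b^W$ to \eqref{eq:kcU}.
\end{proof}

\subsubsection{Competitiveness}

\begin{theorem}
Algorithm~\ref{alg:main} is $O(\Gamma_\lambda)$-competitive for random-order CIPs with box constraints.
\end{theorem}

\begin{proof}
We check the assumptions of Lemma~\ref{lem:framework}.

(\emph{Valid Cuts}): We have $g=\sum_T\delta_Ta^T\le c$ and $\kappa=\sum_T\delta_T$. The loop condition gives $\ip{g,p}\le2\kappa$, and every $x\in K$ satisfies $\ip{g,x}\ge\kappa$. Lemma~\ref{lem:kc} gives $D_e(p)\le3\kappa$.

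(\emph{Rounding}): Let $w$ attain $D_e(p)$, and put $q=p+w$. Generate $Z=\Rnd(p)$ and $Z'=\Rnd(q)$ from the same thresholds $\theta_i$. Then $Z\le Z'$ and $\E\ip{c,Z'-Z}=6D_e(p)$. If $s_e(Z')=0$, then $\aug(e,z+Z)\le\ip{c,Z'-Z}$. In any case $\aug(e,z+Z)\le\aug(e,z)$. So it suffices to show $\Pr[s_e(Z')>0]\le1/4$.

Let $T=\{i\in N:6q_i\ge u_i\}$. Then $Z'\ge u$ on $T$ and $Z'\le u$ on $N\setminus T$. If $T$ is not short, $s_e(Z')=0$ always. If it is short, $s_e(Z')=0$ whenever $Y:=\ip{a^T,Z'}\ge1$. The mean of $Y$ is $\mu=6\ip{a^T,q}\ge6$. Its variance is at most $\mu$, since $a_i^T\le1$ and $\operatorname{Var}Z'_i\le6q_i$. Chebyshev's inequality gives $\Pr[Y<1]\le\mu/(\mu-1)^2\le6/25$.

(\emph{Backup}): If $z$ does not satisfy the row, subtract $\min\{z,u\}$ from the upper bounds, subtract its coverage from $b$, and discard the exhausted variables. Run the procedure above on this residual row with $p=0$. It stops only when $w$ satisfies the row. Every integer solution $x$ of the residual row has $\ip{c,x}\ge\ip{g,x}\ge\kappa$, so $\ip{c,w}\le3\kappa\le3\,\aug(e,z)$.
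\end{proof}

\subsection{Non-Metric Facility Location}

The resources are facilities with opening costs $c_i$. Fix a client $e$, and let $d_i$ be its distance to facility $i$. Then $N(e)=\{i:d_i<\infty\}$ and $s_e(z)=\min\{d_i:z_i\ge1\}$. The deficit is the convex function
\[
D_e(p):=\min\Big\{\ip{c,w}+\sum_{i\in N(e)}d_ix_i\ :\ w\ge0,\ 0\le x\le p+w,\ \sum_{i\in N(e)}x_i=1\Big\}.
\]

\begin{theorem}
Algorithm~\ref{alg:main} is $O(\Gamma_\lambda)$-competitive for random-order non-metric facility location.
\end{theorem}

\begin{proof}
The backup can be computed exactly, so we check the other two assumptions.

(\emph{Valid Cuts}): Raise $\kappa$ from $0$ until $\sum_{i:d_i\le\kappa}p_i\ge1$ or $\kappa=\min_i(c_i+d_i)$. In either case $D_e(p)\le\kappa$. Put $g_i=\max\{0,\kappa-d_i\}\le c_i$. Then $\ip{g,p}\le\kappa\sum_{i:d_i<\kappa}p_i\le\kappa$. If an integer solution $x$ serves $e$ from facility $i$, then $\kappa\le g_i+d_i\le\ip{g,x}+s_e(x)$.

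(\emph{Rounding}): Let $(w,x)$ attain $D_e(p)$, and put $\bar d=\sum_id_ix_i$. Couple $Z=\Rnd(p)$ and $Z'=\Rnd(p+w)$ as before. The facilities with $d_i\le2\bar d$ carry at least half of $x$. So $Z'$ opens one of them with probability at least $1-\exp(-3)>3/4$, and then $\aug(e,z+Z)\le\ip{c,Z'-Z}+2\bar d$. Hence $\E\,\aug(e,z+Z)\le\frac14\aug(e,z)+6\ip{c,w}+2\bar d$.
\end{proof}

\section{Set Cover with Large Sets}\label{sec:exp}

We now drop the requirement of polynomial time.

\begin{theorem}\label{thm:exp}
Let $\ell\ge k$. For every $r\ge1$, random-order weighted set cover has an algorithm with competitive ratio $O\big(r\ln(1+k/r)+(\ln\ell)/r\big)$.
\end{theorem}

\subsection{Learning Integral Solutions}

We first simplify the instance. Round all costs up to powers of two, and define $\beta_e$ for the new costs. When $e$ arrives, delete from $N(e)$ every set $i$ with $c_i>\ell\beta_e$. The elements that lose a set $i$ of the optimal solution can be covered separately at total cost at most $c_i$. So the two steps increase the optimum by a factor of at most $4$.

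From now on $\OPT$ refers to the simplified instance, and $\OPT_t$ is its optimum on the first $t$ elements. For $S\subseteq[m]$, let $\loss(e,S)$ be $\beta_e$ if $S\cap N(e)=\emptyset$, and $0$ otherwise. The next lemma is proved in Appendix~\ref{app:weights}.

\begin{lemma}[Integral Learner]\label{lem:integral}
There are distributions $\mu^t$ over subsets of $[m]$, with $\mu^t$ determined by $e^1,\dots,e^{t-1}$, such that for every arrival order,
\[
\E_{S\sim\mu^t}\,c(S)\le3\,\OPT_{t-1}\quad\text{for all }t,
\qquad\text{and}\qquad
\sum_{t=1}^n\E_{S\sim\mu^t}\,\loss(e^t,S)\le O(\log k\ell)\cdot\OPT .
\]
\end{lemma}

\subsection{The Algorithm and Its Analysis}

Let $R=\lceil\exp(r/2)\rceil\ge2$. Put $t_j=R^j$ for $j\ge0$, and $t_{-1}=0$. The algorithm keeps a vector $y$, initially $0$, and independent thresholds $\theta_i$ uniform in $(0,1]$. At time $t$ it does the following.
\begin{enumerate}
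\item (\emph{Sampling}) If $t=t_j$, choose an integer $s\in(t_{j-1},t_j]$ uniformly, and buy a family $S^j\sim\mu^s$.
\item (\emph{Thinning}) While $\sum_{i\in N(e^t)}y_i<r$ and $\max_{i\in N(e^t)}y_i<1$, raise each $y_i$ with $i\in N(e^t)$ continuously at rate $(y_i+r/k)/c_i$. Then buy every new set with $y_i\ge\theta_i$.
\item (\emph{Backup}) If $e^t$ is still uncovered, buy its cheapest set.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
(\emph{Thinning}): While we raise $y$, the cost $\ip{c,y}$ grows at rate at most $2r$. Some set $i$ of the optimal solution is always being raised, and it reaches $y_i=1$ after being raised for time $c_i\ln(1+k/r)$. So the expected cost is at most $2r\ln(1+k/r)\cdot\OPT$. Given the order and all the families $S^j$, this step leaves $e^t$ uncovered with probability at most $\exp(-r)$.

(\emph{Sampling}): Since $\sum_e\beta_e\le\ell\cdot\OPT$, we have $\E\,\OPT_t\le\min\{1,t\ell/n\}\cdot\OPT$. By Lemma~\ref{lem:integral}, the families with $t_j\le n/\ell$ cost at most $6\,\OPT$ in total. There are at most $1+2(\ln\ell)/r$ other families, and each has expected cost at most $3\,\OPT$.

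(\emph{Backup}): Let $L_s=\E\big[\E_{S\sim\mu^s}\loss(e^s,S)\big]$. For $t_j\le t<t_{j+1}$, Fact~\ref{fact:exch} and $t_j-t_{j-1}\ge t_j/2$ give
\[
\E\,\loss(e^t,S^j)\le\frac2{t_j}\sum_{t_{j-1}<s\le t_j}L_s .
\]
There are fewer than $Rt_j$ such times $t$. The expected backup cost is therefore at most
\[
\exp(-r)\cdot2R\sum_sL_s=O\big(\exp(-r/2)\log k\ell\big)\cdot\OPT=O\big((\ln\ell)/r\big)\cdot\OPT .\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

All instances in this section have unit costs. Each is drawn from a distribution, so it suffices to consider deterministic algorithms. We may assume that purchases are made only when an element arrives, and we write $\ALG$ for their number. In both constructions the elements are indexed by a fixed list of slots, and hidden random data determine which sets contain them. The arrival order of the slots is independent of the hidden data.

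\subsection{Few Elements}

\begin{lemma}\label{lem:lbA}
For all integers $q,J\ge1$, every algorithm has ratio at least $qJ/4$ on random-order instances with $m=(q+1)^{qJ}$ and $n=q(2^J-1)$.
\end{lemma}

\begin{proof}
The sets are the arrays $x\in[q+1]^{J\times q}$, and $\sigma$ is a hidden uniformly random array. For $j\in[J]$ and $a\in[q]$ there are $2^{J-j}$ elements of type $(j,a)$. They lie in the set $x$ exactly when $x_{j',a}=\sigma_{j',a}$ for all $j'\le j$. The set $\sigma$ covers everything, so $\OPT=1$.

Call an arrival of type $(j,a)$ a \emph{record} if no type $(j',a)$ with $j'\ge j$ has arrived before it. Each type produces a record with probability at least $1/2$, so we expect at least $qJ/2$ records.

Fix the order of the slots, and consider a set bought at time $t$. To contain the $d$-th record after time $t$ in column $a$, it must agree with at least $d$ entries of $\sigma$ that were unrevealed at time $t$. So in expectation it contains at most $q\sum_{d\ge1}(q+1)^{-d}=1$ later records. It also contains at most one record arriving at time $t$. Every record lies in a set bought no later than its arrival, and hence $2\,\E\,\ALG\ge qJ/2$.
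\end{proof}

\subsection{A Gadget with Interchangeable Solutions}

The use of subtree boundaries and random labels below is due to Levin~\cite{Lev26}. The additional property that we need is (a).

Fix an integer $r\ge1$ and put $L=2^{22}r$. Let $T$ be the complete binary tree with $2r$ levels, and let $v_1,\dots,v_{2r}$ be a uniformly random path from the root to a leaf. A \emph{label} is an element of $[L]\times[r]$.

\begin{lemma}\label{lem:gadget}
There are permutations $\pi_1,\dots,\pi_L$ of $[r]$, determined by the path, and lists $\cB_1,\dots,\cB_r$, with $\cB_t$ determined by $v_1,\dots,v_t$, that have the following properties. Each list consists of $8^r$ sets of at most $2r$ labels, and:
\begin{enumerate}[nosep,label=(\alph*)]
\item For every $a\in[r]$, the set $\{(d,\pi_d(a)):d\in[L]\}$ meets every member of every $\cB_t$.
\item If each $M_t$ is a set of labels, determined by $v_1,\dots,v_t$, that meets every member of $\cB_t$, then $\E\,|M_1\cup\dots\cup M_r|\ge r^2/4$.
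\end{enumerate}
\end{lemma}

\begin{proof}
Consider the forest $[r]\times T$, made of $r$ copies of $T$, and let $T_v$ be the subtree rooted at $v$. A \emph{crown at $v$} is a subset $H$ of $[r]\times T_v$ that contains the parent of each of its vertices outside $[r]\times\{v\}$. Its boundary $\partial H$ consists of the vertices outside $H$ that lie in $[r]\times\{v\}$ or have their parent in $H$.

If $v$ is in the first $r$ levels and $|H|\le r$, then $H$ contains no leaf, and $|\partial H|=r+|H|$. A search from the roots identifies such a crown with at most $3r$ membership queries. So there are at most $8^r$ of them at each $v$.

(\emph{The labeling}): We label the vertices of the forest level by level. The vertex $(a,v)$ gets a uniformly random label $\chi(a,v)$, subject to two rules. Its first coordinate must differ from those of the labels of its ancestors in copy $a$. The label itself must differ from all labels already given to $v$ or its ancestors, in any copy. The rules exclude at most $4r^2\le Lr/2$ labels, so each label has conditional probability at most $2/(Lr)$.

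Call $K$ a \emph{trace} if $K=K_1\cup\dots\cup K_r$, where the $K_t$ are crowns of size $r$ at the first $r$ vertices of some path from the root. There are at most $2^r8^{r^2}\le2^{4r^2}$ traces, and each has at most $r^2$ vertices. A vertex of a fixed trace repeats an earlier label of that trace with conditional probability at most $2r^2/(Lr)=2^{-21}$. So there are $r^2/4$ or more repetitions with probability at most $2^{r^2}2^{-21r^2/4}<2^{-4r^2}$. By the union bound, we can fix a labeling with
\begin{equation}\label{eq:trace}
|\chi(K)|\ge|K|-r^2/4\qquad\text{for every trace }K .
\end{equation}
Let $\cB_t$ list the sets $\chi(\partial H)$ for all crowns $H$ at $v_t$ with $|H|<r$, with repetitions to reach length $8^r$.

(\emph{Property (a)}): The vertices $(a,v_i)$, for $a\in[r]$ and $i\in[2r]$, have distinct labels. For fixed $a$, these labels have distinct first coordinates. So setting $\pi_d(a)=a'$ whenever $\chi(a,v_i)=(d,a')$ defines a partial injection $\pi_d$ for each $d$, and we extend it to a permutation. In every copy $a$, the path from $v_t$ downwards has more than $r$ vertices. It thus has a first vertex outside $H$, and this vertex is in $\partial H$.

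(\emph{Property (b)}): Start from the empty crown at $v_t$, and repeatedly add a boundary vertex whose label is in $M_t$. This gives a crown $K_t$ of size $r$, determined by $v_1,\dots,v_t$, with $\chi(K_t)\subseteq M_t$. The sets $K_t\setminus([r]\times T_{v_{t+1}})$ are pairwise disjoint. Each has expected size at least $r/2$, because $v_{t+1}$ is a random child of $v_t$. So $\E|\bigcup_tK_t|\ge r^2/2$, and \eqref{eq:trace} completes the proof.
\end{proof}

\subsection{Many Elements}

We repeat the gadget $h$ times. The bit string $w$ below, which makes old purchases useless, follows the tree amplification of~\cite{Kor04,Lev26}. The grid $[L]^b$ lets $b$ repetitions share a single coordinate from $[r]$.

\begin{lemma}\label{lem:lbB}
For all integers $r,h\ge1$, every algorithm has ratio at least $2^{-26}rh$ on random-order instances with
\[
k\le r4^h,\qquad m\le4^h\,2^{O(\log^2 2r)},\qquad n\le2^{O(r^2h)} .
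\]
In adversarial order, the same holds with $n\le h\,2^{O(r)}$.
\end{lemma}

\begin{proof}
(\emph{The instance}): Put $b=\lceil\log2r\rceil$ and $q=\lceil h/b\rceil$, so that $r^{q-1}\le2^h$. The sets are the triples
\[
(x,a,w)\in[L]^b\times[r]^q\times\{0,1\}^h ,
\]
which gives the bound on $m$. There are $h$ phases. The hidden data are a uniform string $\omega\in\{0,1\}^h$ and an independent copy of the gadget for each phase $j$, with lists $\cB^j_t$ and permutations $\pi^j_d$.

Write $j=(s-1)b+i$ with $s\in[q]$ and $i\in[b]$; we say that phase $j$ is in block $s$. For $x\in[L]^b$, let
\[
\varphi^j_x:=\pi^{j-i+1}_{x_1}\circ\dots\circ\pi^{j-1}_{x_{i-1}},
\]
which is the identity if $i=1$. In phase $j$, the set $(x,a,w)$
\begin{itemize}[nosep]
\item is \emph{alive} if $w$ and $\omega$ agree in their first $j$ bits,
\item lies on the \emph{line} given by the coordinates of $x$ other than $x_i$, and
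\item has the \emph{label} $\big(x_i,(\varphi^j_x)^{-1}(a_s)\big)$.
\end{itemize}
Phase $j$ consists of batches $(j,1),\dots,(j,r)$. Batch $(j,t)$ has one element for each line and each member $P$ of $\cB^j_t$. This element lies in the alive sets on that line whose label is in $P$. The batch is thus determined by $\omega_1,\dots,\omega_j$, the earlier gadgets, and the first $t$ vertices of the path of gadget $j$.

Each element lies in at most $2r\cdot r^{q-1}2^{h-1}\le r4^h$ sets. Each batch has $B:=L^{b-1}8^r=2^{O(r)}$ elements. Number the batches $1,\dots,rh$ in order, and include $W^{rh-\tau}$ copies of each element of batch $\tau$, where $W=4rB^2$. Then $n\le2^{O(r^2h)}$.

(\emph{The optimum}): For each $x\in[L]^b$, take the set $(x,a,\omega)$ with
\[
a_s=\pi^{(s-1)b+1}_{x_1}\circ\pi^{(s-1)b+2}_{x_2}\circ\cdots(1),
\]
where the composition runs over all phases of block $s$. In phase $j$, this set is alive and has label $(x_i,\pi^j_{x_i}(a'))$. Here $a'=\pi^{j+1}_{x_{i+1}}\circ\cdots(1)$ depends only on the line. By Lemma~\ref{lem:gadget}(a), these sets cover every element, so $\OPT\le L^b$.

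(\emph{The order}): Call a phase \emph{clean} if, for each of its batches, a copy of every element arrives before anything from a later batch. A given element violates this with probability at most $2B/W$. So each phase is clean with probability at least $1-2rB^2/W=1/2$. Now fix the order of the slots. Let $\tau_{j,t}$ be the last time before any batch later than $(j,t)$ appears, or $n$ for the final batch. Let $X_j$ count the sets that are alive in phase $j$ and are owned at time $\tau_{j,r}$.

(\emph{The algorithm's cost}): Consider a clean phase $j$ and one of its lines. Condition on $\omega$ and on the other gadgets. Let $M_t$ be the set of labels of the alive sets on this line that are owned at time $\tau_{j,t}$. It meets every member of $\cB^j_t$, and it is determined by the first $t$ vertices of the path. Applying Lemma~\ref{lem:gadget}(b) and summing over the lines gives $\E X_j\ge L^{b-1}r^2/4$.

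On the other hand, consider a set bought when the latest phase seen so far is $j_0$. It can be counted in $X_j$ only for $j\ge j_0$. It was chosen independently of $\omega_{j_0+1},\dots,\omega_h$, so it is alive in phase $j$ with probability at most $2^{j_0-j}$. Hence $\E\sum_jX_j\le2\,\E\,\ALG$. Averaging over the order of the slots,
\[
\E\,\ALG\ \ge\ \frac12\cdot\frac h2\cdot\frac{L^{b-1}r^2}4\ =\ 2^{-26}rh\cdot L^b .
\]
In adversarial order, present the batches in sequence, with one copy of each element. Then every phase is clean, and $n=rhB$.
\end{proof}

The optimality claim of Theorem~\ref{thm:poly}, Theorem~\ref{thm:tight} and Corollary~\ref{cor:mn} now follow by choosing parameters, which we do in Appendix~\ref{app:params}.

\section{Closing Remarks}

A learner that forgets, and that ignores the integral solution, reduces random-order covering to two properties of a single request: a valid cut and a one-shot rounding. This handles box constraints and replaces $m$ and $n$ by the sparsity parameters. Together with a learner over integral solutions, it gives the optimal ratio for set cover throughout the range of $k$ and $\ell$.

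\paragraph{Future Directions.} When $\ell$ is superpolynomial in $k$, our bounds are tight only for set cover. For CIPs and facility location we do not know whether the ratio of Theorem~\ref{thm:tight} is achievable in that range. Our algorithm for that range also takes exponential time, and no analysis against the standard linear relaxation can match it. Indeed, covering the edges of the complete $k$-uniform hypergraph on $2k$ vertices has $\ell\le4^k$ and integrality gap above $k/2$, whereas $\rho(k,4^k)=\Theta(\sqrt{k\log k})$. Finally, in terms of $m$ and $n$ alone, Corollary~\ref{cor:mn} leaves open the range $\log m<C(\log\log n)^2$.

\appendix

\section{Exponential Weights Across Scales}\label{app:weights}

We prove Lemma~\ref{lem:integral}. Let $C_1>\dots>C_J$ be the distinct costs, which are powers of two. For $S\subseteq[m]$, let $S_j$ be its part of cost $C_j$, and write $S_{<j}=(S_1,\dots,S_{j-1})$. Put $\eps=(k\ell^2)^{-2}$ and $\eta=\ln(1/\eps)>2$. Let $\pi$ be the distribution that includes each set independently with probability $\eps$.

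For each time $t$, define functions $V^t_j$ of $(S_1,\dots,S_j)$ by
\[
V^t_J=\sum_{s<t}\loss(e^s,S),\qquad\qquad
V^t_{j-1}=-C_j\ln\E_{S_j\sim\pi}\exp(-V^t_j/C_j).
\]
Let $\nu^t$ be the distribution that draws $S_1,\dots,S_J$ in turn, with
\[
\nu^t(S_j\mid S_{<j})=\pi(S_j)\exp\big((V^t_{j-1}-V^t_j)/C_j\big).
\]
Let $W^t=\bigcup_{s<t}N(e^s)$, and define $\mu^t$ as the law of $S\cap W^t$ for $S\sim\nu^t$.

All the functions $V^t_j$ depend only on $S\cap W^t$. So under $\nu^t$, the sets outside $W^t$ are included independently of everything else, each with probability $\eps$. As $(1-\eps)^k\ge1/2$, for every element $e$ we have
\begin{equation}\label{eq:munu}
\E_{\mu^t}\loss(e,S)\le2\,\E_{\nu^t}\loss(e,S).
\end{equation}

\subsection{The Value}

Let $O$ be an optimal cover of the first $t-1$ elements. If $S_i\supseteq O_i$ for all $i\le j$, then $V^t_j\le\eta\sum_{i>j}c(O_i)$. This is clear for $j=J$. It follows for smaller $j$ by downward induction, since $\Pr_\pi[S_j\supseteq O_j]=\exp(-\eta|O_j|)$. In particular,
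\begin{equation}\label{eq:value}
V^t_0\le\eta\cdot\OPT_{t-1}.
\end{equation}

\subsection{The Loss}

Fix $t$. Let $a$ be the index with $C_a=\beta_{e^t}$, and put $\delta_j=V^{t+1}_j-V^t_j$. The function $\loss(e^t,\cdot)$ depends only on $S_1,\dots,S_a$, so $\delta_a=\loss(e^t,S)\in[0,C_a]$. For $j\le a$, the definitions give
\[
\exp(-\delta_{j-1}/C_j)=\E_{\nu^t}\big[\exp(-\delta_j/C_j)\mid S_{<j}\big].
\]
By induction, $\delta_j\in[0,C_a]$ for all $j\le a$. Using $y\exp(-y)\le1-\exp(-y)\le y$ for $y\ge0$, we obtain
\[
\delta_{j-1}\ \ge\ C_j\,\E_{\nu^t}\big[1-\exp(-\delta_j/C_j)\mid S_{<j}\big]\ \ge\ \exp(-C_a/C_j)\,\E_{\nu^t}[\delta_j\mid S_{<j}].
\]
Since $\sum_{j\le a}C_a/C_j\le2$, it follows that $\delta_0\ge\exp(-2)\,\E_{\nu^t}\loss(e^t,S)$. Now sum over $t$, and use $V^1_0=0$, \eqref{eq:munu} and \eqref{eq:value}. The total loss of the distributions $\mu^t$ is at most $2\exp(2)\,\eta\cdot\OPT=O(\log k\ell)\cdot\OPT$.

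\subsection{The Cost}

Fix $t$ and drop it from the notation. Let $Y_j=|S_j\cap W|$. By Jensen's inequality and the definition of $\nu$,
\[
\E_\nu\Big[\frac\eta2Y_j+\frac{V_j-V_{j-1}}{C_j}\ \Big|\ S_{<j}\Big]\ \le\ \ln\E_\pi\exp(\eta Y_j/2)\ \le\ |W_j|\sqrt\eps .
\]
Multiply by $C_j$, take expectations, and sum over $j$. As $V_J\ge0$, this gives
\[
\frac\eta2\,\E_\mu\,c(S)\le V_0+\sqrt\eps\,c(W).
\]
Every set in $N(e)$ costs at most $\ell\beta_e$, so $c(W)\le k\ell\sum_{s<t}\beta_{e^s}\le k\ell^2\,\OPT_{t-1}$. With \eqref{eq:value} we get $\E_\mu\,c(S)\le(2+2/\eta)\OPT_{t-1}\le3\,\OPT_{t-1}$. This proves Lemma~\ref{lem:integral}.

\section{Choosing the Parameters}\label{app:params}

Recall that $\rho$ is nondecreasing in both arguments and is at least $1$.

\begin{proof}[Proof of Theorem~\ref{thm:tight} for $\ell\le k$]
The upper bound is \eqref{eq:tuned}. For the lower bound, put $\xi=\log k/\log\ell\ge1$. Let $q$ be the largest integer with $q\log(q+1)\le\xi$, so that $q=\Theta(\xi/\log(2+\xi))$.

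If $q\le\sqrt\ell$, apply Lemma~\ref{lem:lbA} with this $q$ and $J=\max\{1,\lfloor\frac12\log\ell\rfloor\}$. Then $m\le2^{\xi J}\le k$ and $n\le\ell$, and the ratio is $\Omega(q\log\ell)=\Omega(\log k/\log(2+\xi))$.

If $q>\sqrt\ell$, then $\xi>\sqrt\ell$, so the claimed bound is $O(\min\{\ell,\xi\})$. We may assume $\xi\ge2$. Apply Lemma~\ref{lem:lbA} with $J=1$ and with $q'=\min\{\ell,\lfloor\xi/2\rfloor\}$ in place of $q$. Then $m\le\ell^{2q'}\le k$ and $n\le\ell$, and the ratio is $\Omega(q')$.
\end{proof}

These instances have at most $k$ sets and at most $\ell$ elements, so Corollary~\ref{cor:mn}(a) follows as well. Set cover is a special case of the other problems in Theorem~\ref{thm:poly}, so \eqref{eq:tuned} is optimal for all of them when $\ell\le k$. When $k\le\ell\le k^{O(1)}$, the bound \eqref{eq:tuned} is $O(\log k)$, which matches $\rho(k,k)$.

\begin{proof}[Proof of Theorem~\ref{thm:tight} for $\ell\ge k$]
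Put $\Lambda=\log\ell$. If $\Lambda>k^2$, the claim is $\rho=\Theta(k)$. The upper bound is Theorem~\ref{thm:exp} with $r=\Lambda$, and the lower bound follows from the case $\Lambda=k^2$. So assume $\Lambda\le k^2$, and put
\[
y=k^2/\Lambda\ge1,\qquad H=\log(2+y)\in[1,3\Lambda],\qquad r_0=\sqrt{\Lambda/H}.
\]
Then $r_0H=\Lambda/r_0=\sqrt{\Lambda H}=O(k)$, and we must show $\rho=\Theta(r_0H)$. For the upper bound, use Theorem~\ref{thm:exp} with $r=2r_0\ge1$, noting that $k/r_0=\sqrt{yH}\le2+y$.

For the lower bound we may assume that $k$ exceeds a large constant. Apply Lemma~\ref{lem:lbB} with $r=\lceil\eps r_0\rceil$ and $h=\lceil\eps H\rceil$, for a small constant $\eps\le1/24$. We have $4^h\le4(3y)^{2\eps}\le6y^{1/4}$ and $r\le1+\eps k/\sqrt y$. Hence $r4^h\le6\sqrt k+k/4\le k$. Also $r^2h\le8\max\{1,3\eps\Lambda\}$, so $n\le\ell$ if $\eps$ is small enough. The ratio is $\Omega(rh)=\Omega(r_0H)$.
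\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mn}(b) and (c)]
The upper bound in (b) is Theorem~\ref{thm:tight} with $k=m$ and $\ell=n$. The upper bound in (c) is the randomized $O(\log m\log n)$-competitive algorithm of~\cite{AAABN09,BN09}.

For the lower bounds, apply Lemma~\ref{lem:lbB} with $h=\lceil\eps\log m\rceil$, for a small constant $\eps$. Take $r=\lceil\eps\sqrt{\log n/\log m}\,\rceil$ in (b), and $r=\lceil\eps\log n\rceil$ in (c). The number of sets is $4^h2^{O((\log\log n)^2)}$, which is at most $m$ for large $C$. The number of elements is $2^{O(\eps\log n)}$ in (b), and at most $\sqrt n\cdot2^{O(\eps\log n)}$ in (c). Both are at most $n$.
\end{proof}

{\small
\begin{thebibliography}{GGLMSS13}

\bibitem[AAABN09]{AAABN09}
N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor.
The online set cover problem.
\emph{SIAM J. Comput.}, 39(2):361--370, 2009.

\bibitem[BN09]{BN09}
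N.~Buchbinder and J.~Naor.
Online primal-dual algorithms for covering and packing.
\emph{Math. Oper. Res.}, 34(2):270--286, 2009.

\bibitem[CFLP00]{CFLP00}
R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips.
Strengthening integrality gaps for capacitated network design and covering problems.
In \emph{SODA}, 2000.

\bibitem[CGGG17]{CGGG17}
N.~Cesa-Bianchi, P.~Gaillard, C.~Gentile, and S.~Gerchinovitz.
Algorithmic chaining and the role of partial feedback in online nonparametric learning.
In \emph{COLT}, 2017.

\bibitem[CS15]{CS15}
T.~Carnes and D.~B. Shmoys.
Primal-dual schema for capacitated covering problems.
\emph{Math. Program.}, 153(2), 2015.

\bibitem[DN26]{DN26}
I.~Doron-Arad and J.~Naor.
A tight $\widetilde\Omega(\sqrt m)$ information-theoretic lower bound for randomized online set cover.
arXiv:2609.12183, 2026.

\bibitem[GGLMSS13]{GGLMSS13}
F.~Grandoni, A.~Gupta, S.~Leonardi, P.~Miettinen, P.~Sankowski, and M.~Singh.
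Set covering with our eyes closed.
\emph{SIAM J. Comput.}, 42(3), 2013.

\bibitem[GKL21]{GKL21}
A.~Gupta, G.~Kehne, and R.~Levin.
Random order set cover is as easy as offline.
In \emph{FOCS}, 2021. arXiv:2111.06842.

\bibitem[GKL24]{GKL24}
A.~Gupta, G.~Kehne, and R.~Levin.
Set covering with our eyes wide shut.
In \emph{SODA}, 2024. arXiv:2304.02063.

\bibitem[GMR25]{GMR25}
A.~Gupta, M.~Molinaro, and M.~Russo.
A learning perspective on random-order covering problems.
arXiv:2511.07283, 2025.

\bibitem[GN14]{GN14}
A.~Gupta and V.~Nagarajan.
Approximating sparse covering integer programs online.
\emph{Math. Oper. Res.}, 39(4), 2014.

\bibitem[HKLNP26]{HKLNP26}
A.~Hebbar, R.~Kumar, R.~Levin, J.~Naor, and D.~Panigrahi.
Online algorithms with a sample: Tight bounds and adversarial robustness.
arXiv:2609.21889, 2026.

\bibitem[HW98]{HW98}
M.~Herbster and M.~K. Warmuth.
Tracking the best expert.
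\emph{Machine Learning}, 32(2), 1998.

\bibitem[KLLY26]{KLLY26}
J.~Koutsoutis, J.~Lerner, R.~Levin, and J.~Yu.
Stochastic gradient meets randomized rounding: New algorithms for node-weighted Steiner problems.
arXiv:2608.06807, 2026.

\bibitem[Kor04]{Kor04}
S.~Korman.
On the use of randomization in the online set cover problem.
Master's thesis, Weizmann Institute of Science, 2004.

\bibitem[KY05]{KY05}
S.~G. Kolliopoulos and N.~E. Young.
Approximation algorithms for covering/packing integer programs.
\emph{J. Comput. Syst. Sci.}, 71(4), 2005.

\bibitem[Lev26]{Lev26}
R.~Levin.
An $\tilde\Omega(\log n\log m)$ information-theoretic lower bound for randomized online set cover.
arXiv:2609.20610, 2026.

\end{thebibliography}
}

\end{document}
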